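\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Harmonic measure on self-affine Cantor sets]{Local dimensions of harmonic measure on self-affine Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic measure, self-affine sets, exact dimensionality, Hausdorff dimension, packing dimension}
\subjclass[2020]{28A80, 31A15, 37C45}

\begin{abstract}
By the work of Carleson and of Makarov and Volberg, the harmonic measure of a self-similar or self-conformal Cantor set in the plane is exact dimensional. We prove that this fails for self-affine Cantor sets. For any $0<\alpha<\beta<1$, we construct a finite, strongly separated affine iterated function system such that the harmonic measure of its attractor has lower local dimension $\alpha$ and upper local dimension $\beta$ almost everywhere. Moreover, exact dimensionality fails on an open set of diagonal systems, and the dimension of harmonic measure is a discontinuous function of the system. These results follow from a formula for the local dimensions in terms of the two coordinate projections of the attractor.
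\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

\subsection{The problem and the main result}

A finite family $\{f_i\}_{i\in\Lambda}$ of invertible affine contractions of the plane is called an \emph{affine iterated function system} (affine IFS). Its attractor is the non-empty compact set $K$ determined by $K=\bigcup_i f_i(K)$. When $\#\Lambda\ge2$ and the sets $f_i(K)$ are pairwise disjoint, we call $K$ a \emph{self-affine Cantor set}. Such a set has positive logarithmic capacity. Its \emph{harmonic measure} $\omega$ is the distribution of the first point of $K$ hit by a Brownian motion started at infinity. Moving the starting point to another point outside $K$ multiplies $\omega$ by a density bounded away from $0$ and $\infty$, and has no effect on what follows.

This paper concerns the lower and upper \emph{local dimensions}
$$
\underline{\dim}_{\rm loc}(\omega,z)=\liminf_{r\to0}\frac{\log\omega(B(z,r))}{\log r},\qquad
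\overline{\dim}_{\rm loc}(\omega,z)=\limsup_{r\to0}\frac{\log\omega(B(z,r))}{\log r}.
$$
We write $\dim_{\rm loc}(\omega,z)$ when the two agree. A measure is \emph{exact dimensional} if both are equal to one constant almost everywhere. The Hausdorff dimension $\dim_{\rm H}\omega$ is the essential infimum of the lower local dimension, and the packing dimension $\dim_{\rm P}\omega$ is the essential supremum of the upper one (see \cite[Chapter 10]{Falconer}).

Harmonic measure is exact dimensional when the maps $f_i$ are conformal \cite{Carleson,MakarovVolberg}. When they are affine, the image on $K$ of every ergodic shift-invariant measure is exact dimensional \cite{Feng}. It is therefore natural to ask whether the harmonic measure of a self-affine Cantor set is exact dimensional, or at least has a local dimension almost everywhere. Our main result answers both questions in the negative.

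\begin{thm}\label{thm-main}
Let $0<\alpha<\beta<1$.
\begin{itemize}
\item[(i)] There is a self-affine Cantor set in the plane whose harmonic measure $\omega$ satisfies
$$
\underline{\dim}_{\rm loc}(\omega,z)=\alpha,\qquad \overline{\dim}_{\rm loc}(\omega,z)=\beta\qquad\text{for $\omega$-a.e.~$z$}.
$$
In particular, $\dim_{\rm H}\omega=\alpha$ and $\dim_{\rm P}\omega=\beta$.
\item[(ii)] There is a self-affine Cantor set in the plane for which $\dim_{\rm loc}(\omega,z)$ exists and belongs to $\{\alpha,\beta\}$ for $\omega$-a.e.~$z$, and each of the two values is taken on a set of positive measure.
\end{itemize}
\end{thm}

Let us recall what was known. Makarov \cite{Makarov} proved that harmonic measure has dimension one for every simply connected planar domain. Jones and Wolff \cite{JonesWolff} showed that for an arbitrary planar domain it is carried by a set of Hausdorff dimension at most one. Ergodic theory entered the study of Cantor sets with Carleson \cite{Carleson}, who compared the harmonic measure of a self-similar Cantor set with a stationary process. Makarov and Volberg \cite{MakarovVolberg} proved that on a conformal Cantor repeller it is equivalent to a Gibbs measure, so that its local dimension is the entropy divided by the Lyapunov exponent. This description underlies much of the later work, for instance \cite{Volberg,UrbanskiZdunik}.

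Beyond the stationary setting, Batakis \cite{Batakis}, Batakis and Zdunik \cite{BatakisZdunik}, and Batakis and Havard \cite{BatakisHavard} studied conformal constructions in which the maps change from one generation to the next. In particular, the Hausdorff and packing dimensions of harmonic measure depend continuously on such a construction \cite{BatakisHavard}. In that setting, oscillation between scales can be imposed by the choice of the maps. In Theorem \ref{thm-main} the same finitely many maps are used in every generation.

For affine IFSs, the exact dimensionality of ergodic measures was proved under additional hypotheses by Feng and Hu \cite{FengHu} and by B\'ar\'any and K\"aenm\"aki \cite{BaranyKaenmaki}, and in general by Feng \cite{Feng}. Feng and Xie \cite{FengXie} and Morris and Sert \cite{MorrisSert} found that orthogonal projections of ergodic measures need not be exact dimensional, although for typical translations their local dimensions exist almost everywhere. These results do not apply to harmonic measure. A non-conformal map does not preserve Brownian motion, so there is no reason for $\omega$ to be comparable to an invariant measure. To our knowledge, the question above had not been answered even for diagonal systems.

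The mechanism behind Theorem \ref{thm-main} is a feedback between the Brownian motion and the shape of the cylinders. Inside a very wide cylinder, harmonic measure is distributed almost as it is on the horizontal projection of $K$. Inside a very tall cylinder, it is distributed almost as on the vertical projection. The choice of a subcylinder in turn changes the shape. Thus the logarithm of the ratio of width to height resembles a random walk with one law on each half-line, like the oscillating walk of Kemperman \cite{Kemperman}. If both laws are centred, the proportion of time spent on each half-line does not converge, and neither does the ratio defining the local dimension.

To make this precise, we use the iteration of Harnack's inequality from \cite{Carleson,MakarovVolberg}, carried out uniformly over all shapes of cylinders. The walk is then studied by Gordin's martingale approximation \cite{Gordin} and Lamperti's method of Lyapunov functions \cite{Lamperti}.

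\subsection{Dimension formulas}

We work with diagonal systems
\begin{equation}\label{e-ifs}
f_i(z_1,z_2)=(f_i^+(z_1),f_i^-(z_2)),\qquad f_i^\pm(u)=a_i^\pm u+b_i^\pm,\qquad i\in\Lambda,
\end{equation}
where $0<a_i^\pm<1$ and $\#\Lambda\ge2$. Throughout, $+$ refers to the horizontal direction and $-$ to the vertical one.

\begin{de}
Let $0<\delta\le1$. The IFS \eqref{e-ifs} is $\delta$-separated if, for each sign, the intervals $f_i^\pm([-\delta,1+\delta])$, $i\in\Lambda$, are pairwise disjoint subsets of $(0,1)$. It is coordinate separated if it is $\delta$-separated for some $\delta$.
\end{de}

For such an IFS, the coordinate projections $K^\pm$ of $K$ are the self-similar Cantor sets generated by $\{f_i^\pm\}_{i\in\Lambda}$. We regard them as subsets of a line in the plane and let $\omega^\pm$ be their harmonic measures. Then $\omega^\pm$ is exact dimensional, of some dimension $d^\pm\in(0,1)$, and each letter $i$ has a frequency $q_i^\pm>0$ in the address of $\omega^\pm$-a.e.~point. These classical facts are recovered in Section \ref{S-4}. Define the two \emph{drifts}
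\begin{equation}\label{e-drift}
m^+=\sum_{i\in\Lambda}q_i^+\log\frac{a_i^+}{a_i^-},\qquad
m^-=\sum_{i\in\Lambda}q_i^-\log\frac{a_i^-}{a_i^+}.
\end{equation}
Since the two sums use different weights, their signs need not be opposite.

\begin{thm}\label{thm-formula}
Let $\omega$ be the harmonic measure of the attractor of a coordinate separated IFS with $a_i^+\ne a_i^-$ for some $i$.
\begin{itemize}
\item[(i)] If $m^+>0$ and $m^->0$, there are sets $A^+,A^-$ of positive measure with $\omega(A^+\cup A^-)=1$ such that $\dim_{\rm loc}(\omega,z)=d^\pm$ for $z\in A^\pm$.
\item[(ii)] If $m^+=m^-=0$, then for $\omega$-a.e.~$z$,
$$
\underline{\dim}_{\rm loc}(\omega,z)=\min\{d^+,d^-\},\qquad
\overline{\dim}_{\rm loc}(\omega,z)=\max\{d^+,d^-\}.
$$
\item[(iii)] If $m^+\ge0\ge m^-$ and the drifts are not both zero, then $\omega$ is exact dimensional with dimension $d^+$. The same holds with $+$ and $-$ interchanged.
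\end{itemize}
\end{thm}

Theorem \ref{thm-main} is deduced by showing that $d^+$, $d^-$ and the signs of the two drifts can be prescribed independently. Theorem \ref{thm-formula} does not cover the case in which both drifts are negative, and we do not know whether $\omega$ is always exact dimensional in that case.

\subsection{Dependence on the IFS and invariant measures}

The coordinate separated systems with a given alphabet $\Lambda$ form an open subset $\mathcal U_\Lambda$ of $\R^{4\#\Lambda}$. The failure of exact dimensionality is stable in this space, and the continuity known in the conformal case is lost.

\begin{thm}\label{thm-open}
There is an alphabet $\Lambda$ with the following properties.
\begin{itemize}
\item[(i)] For every IFS in some non-empty open subset of $\mathcal U_\Lambda$, the harmonic measure is not exact dimensional.
\item[(ii)] Neither $\dim_{\rm H}\omega$ nor $\dim_{\rm P}\omega$ is continuous on $\mathcal U_\Lambda$.
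\end{itemize}
\end{thm}

Finally, harmonic measure need not be related to any invariant measure at all.

\begin{cor}\label{cor-singular}
The harmonic measure in Theorem \ref{thm-main}(i) is singular to the image, under the coding map, of every shift-invariant probability measure on $\Lambda^\N$.
\end{cor}

\subsection{Organization of the paper}
Section \ref{S-2} collects tools from potential theory and probability. Section \ref{S-3} estimates the harmonic measure of cylinders. Section \ref{S-4} expresses the local dimensions through two occupation times, which are analysed in Section \ref{S-5} to prove Theorem \ref{thm-formula}. Section \ref{S-6} constructs the examples and proves the remaining results.

\section{Preliminaries}\label{S-2}

\subsection{Potentials and Green functions}

We identify $\R^2$ with $\C$ and refer to \cite[Chapters 3--5]{Ransford} for the following facts. The potential of a compactly supported probability measure $\eta$ is
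$$U^\eta(z)=\int\log\frac1{|z-\zeta|}\,d\eta(\zeta).$$
It nowhere exceeds its supremum over the support of $\eta$.

Let $E$ be a compact set of positive capacity with connected complement. Its harmonic measure $\omega_E$ minimizes the energy $\int U^\eta d\eta$ among probability measures on $E$, and the minimum is $W(E)=\log(1/\capa E)$. The Green function
$$
G_E=W(E)-U^{\omega_E}
$$
is non-negative on $\C$, positive and harmonic off $E$, and satisfies $\Delta G_E=2\pi\omega_E$. It decreases when $E$ increases. Capacity is multiplied by $r$ under a similarity of ratio $r$, and does not increase under orthogonal projection.

Suppose that $\capa(E\cap B(z,r))\ge cr$ for all $z\in E$ and $0<r\le1$. Then $E$ is \emph{regular} by Wiener's criterion; that is, $G_E$ is continuous on $\C$ and vanishes on $E$.

\begin{lem}\label{lem-compare}
Let $E$ be a compact subset of a bounded open set $D$. Let $u_1,u_2\ge0$ be continuous on $\overline D$, zero on $E$ and harmonic in $D\setminus E$. If $u_1\le u_2$ on $\partial D$, then $u_1\le u_2$ in $D$, and $\Delta u_1\le\Delta u_2$ as measures on $D$.
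\end{lem}

\begin{proof}
The first assertion is the maximum principle in $D\setminus E$. Thus $u_2-u_1$ is continuous, non-negative, zero on $E$ and harmonic elsewhere in $D$. It satisfies the local sub-mean value inequality at every point, so it is subharmonic.
\end{proof}

\subsection{Chains with infinite memory}

Let $\Xi$ be the space of left-infinite sequences $\xi=\cdots\xi_{-1}\xi_0$ over $\Lambda$, and let $\xi w\in\Xi$ be obtained by appending a finite word $w$. A function $\psi$ on $\Xi$ is \emph{H\"older} if $\sup_{\xi,\xi',\,|w|=n}|\psi(\xi w)-\psi(\xi'w)|$ decays exponentially in $n$. Let $p(i|\cdot)$, $i\in\Lambda$, be positive H\"older functions with sum $1$, and put
$$
P\psi(\xi)=\sum_{i\in\Lambda}p(i|\xi)\psi(\xi i).
$$
We use the following form of the Ruelle--Perron--Frobenius theorem; see \cite[Theorem 2.2]{ParryPollicott}.

\begin{thm}\label{thm-rpf}
There is a unique Borel probability measure $\mu$ on $\Xi$ such that $\int P\psi\,d\mu=\int\psi\,d\mu$ for all continuous $\psi$. If $\psi$ is H\"older, then $\|P^n\psi-\int\psi\,d\mu\|_\infty$ decays exponentially in $n$.
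\end{thm}

For H\"older $\psi$, the function $g=\sum_{n\ge1}(P^n\psi-\int\psi\,d\mu)$ is therefore bounded, and
\begin{equation}\label{e-corrector}
P(\psi+g)-g=\int\psi\,d\mu .
\end{equation}
We call $g$ the \emph{corrector} of $\psi$.

\subsection{Martingales and passage times}

Let $(\G_j)$ be a filtration and let $Z_j$ be $\G_{j+1}$-measurable. The following standard statements hold almost surely.
\begin{itemize}
\item[(M1)] If the $Z_j$ are uniformly bounded, then $\sum_{j<n}(Z_j-\E(Z_j|\G_j))=o(n)$.
\item[(M2)] If $Z_j\in\{0,1\}$, then $\sum_j\E(Z_j|\G_j)=\infty$ implies $\sum_jZ_j=\infty$.
\item[(M3)] If $Z_j\ge0$, then $\sum_j\E(Z_j|\G_j)<\infty$ implies $\sum_jZ_j<\infty$.
\end{itemize}
For (M1) and (M2) see \cite[Chapter 12]{Williams}. For (M3), stop just before the sum of the conditional expectations exceeds a given level, and take expectations.

The next lemma is of the type considered in \cite{Lamperti}. We prove the form that we need.

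\begin{lem}\label{lem-passage}
Fix $A,c,\kappa,y_0>0$ and $m\ge0$. Let $(Y_n)$ be adapted to $(\G_n)$, with $Y_0=y$ constant. Suppose that the increments $Z_n=Y_{n+1}-Y_n$ satisfy $|Z_n|\le A$ and, on $\{Y_n>y_0\}$,
$$
|\E(Z_n|\G_n)-m|\le Ae^{-\kappa Y_n},\qquad \E(Z_n^2|\G_n)\ge c .
$$
Let $B$ be sufficiently large in terms of $A,c,\kappa,y_0,m$, and set $\tau=\inf\{n:Y_n\le B\}$. Then there are $c',C'>0$, depending only on these numbers and $B$, such that for all $n\ge1$:
\begin{itemize}
\item[(i)] if $m>0$ and $y\ge B+2$, then $\Prob(\tau=\infty)\ge c'$;
\item[(ii)] if $m=0$ and $y\ge B+2$, then $\Prob(\tau>n)\ge c'n^{-1/2}$;
\item[(iii)] if $m=0$ and $y>B$, then $\Prob(\tau>n)\le C'yn^{-1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
We take $B\ge\max\{y_0,A+2\}$, so that $Y_{n\wedge\tau}\ge2$.

Suppose that $m>0$. For large $B$ we have $\E(Z_n|\G_n)\ge m/2$ before time $\tau$. Hence $\exp(-\varepsilon Y_{n\wedge\tau})$ is a supermartingale for a small $\varepsilon=\varepsilon(A,m)>0$. This gives $\Prob(\tau<\infty)\le e^{-\varepsilon(y-B)}\le e^{-2\varepsilon}$, which proves (i).

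Now let $m=0$ and $u(y)=e^{-\kappa y/2}$. By Taylor's formula, there are $c_0,C_0>0$ such that, before time $\tau$,
$$
\E(u(Y_{n+1})-u(Y_n)|\G_n)\ge c_0e^{-\kappa Y_n/2}-C_0e^{-3\kappa Y_n/2}.
$$
For large $B$ this exceeds $|\E(Z_n|\G_n)|$, and also $\E(Y_{n+1}^2-Y_n^2|\G_n)\ge c/2$. So, when stopped at $\tau$, the process $Y_n-u(Y_n)$ is a positive supermartingale, while $Y_n+u(Y_n)$ and $Y_n^2-cn/2$ are submartingales.

Put $\tau_M=\inf\{n:Y_n\ge M\}$ and $\theta=\tau\wedge\tau_M$, and suppose that $M>y$. The last submartingale shows that $\E\theta<\infty$. Optional stopping gives
\begin{gather}
\frac{y-B-1}{M+A+1}\le\Prob(\tau_M<\tau)\le\frac y{M-1},\label{e-ruin}\\
\frac c2\,\E\theta\le\E Y_\theta^2\le(M+A)\,\E Y_\theta\le(M+A)(y+1).\notag
\end{gather}
We have $\Prob(\tau>n)\le\Prob(\tau_M<\tau)+\E\theta/n$. Taking $M=\sqrt n$ proves (iii) when $\sqrt n>y$, and otherwise (iii) is trivial.

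For (ii), take $M=M_0\sqrt n$ with a large constant $M_0\ge2B$. Then $\Prob(\tau_M<\tau)\ge1/(M+A+1)$. This follows from \eqref{e-ruin} if $y<M$ and is obvious otherwise. Run the process from time $\tau_M$ for $n$ steps, stopping it if it falls to $M/2$ or below. If $M_0$ is large, its accumulated conditional drift has absolute value at most $Ane^{-\kappa M/2}\le M/4$. By Doob's inequality, its martingale part reaches $-M/4$ with conditional probability at most $16nA^2/M^2\le1/2$. Hence $\Prob(\tau>n)\ge\frac12\Prob(\tau_M<\tau)$, and (ii) follows.
\end{proof}

\section{Harmonic measure of cylinders}\label{S-3}

Fix a $\delta$-separated IFS and a lower bound $\lambda\in(0,1)$ for its ratios, so that $\lambda\le a_i^\pm\le(1+2\delta)^{-1}$. In this section, $c,C,\kappa>0$ and $\rho\in(0,1)$ denote constants depending only on $\delta$ and $\lambda$. They may change from line to line.

\subsection{The shapes of cylinders}

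Let $\Sigma=\Lambda^\N$ and let $\pi^\pm:\Sigma\to K^\pm$ be the coding maps. For a word $w=w_1\cdots w_n$, possibly empty, let $[w]\subset\Sigma$ be its cylinder and put
$$
f_w^\pm=f^\pm_{w_1}\circ\cdots\circ f^\pm_{w_n},\qquad a_w^\pm=a^\pm_{w_1}\cdots a^\pm_{w_n},\qquad S_w=\log(a_w^+/a_w^-).
$$
Then $S_w=\sum_k\varphi(w_k)$, where $\varphi(i)=\log(a_i^+/a_i^-)$. Note that $|\varphi|\le L:=\log(1/\lambda)$.

For $t\in[-\infty,\infty]$ set $e_t^\pm=\min\{1,e^{\pm t}\}$ and
$$
\pi_t(x)=(e_t^+\pi^+x,\;e_t^-\pi^-x),\qquad E_t=\pi_t(\Sigma),\qquad E_t(w)=\pi_t([w]).
$$
At least one of $e_t^\pm$ equals $1$, so $\pi_t$ is a homeomorphism onto the Cantor set $E_t$. We have $E_0=K$, and $E_{\pm\infty}$ is an isometric copy of $K^\pm$.

The set $E_t(w)$ lies in the possibly degenerate rectangle
$$R_t(w)=e_t^+f_w^+([0,1])\times e_t^-f_w^-([0,1]).$$
Its longer side is $r_t(w)=\max\{e_t^+a_w^+,e_t^-a_w^-\}$, and $\lambda\le r_t(wi)/r_t(w)\le(1+2\delta)^{-1}$. The family $(E_t)$ contains the shapes of all its own cylinders, since
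\begin{equation}\label{e-similar}
\pi_t(wx)=r_t(w)\,\pi_{t+S_w}(x)+\text{const}\qquad(x\in\Sigma).
\end{equation}
For each sign, the intervals $f_v^\pm([-\delta,1+\delta])$ with $|v|=|w|$ are pairwise disjoint. Projecting onto the direction of the longer side, we obtain
\begin{equation}\label{e-sep}
\dist(R_t(w),E_t\setminus E_t(w))\ge\delta r_t(w).
\end{equation}

Define
\begin{align*}
D_t(w)&=\{z:\dist(z,R_t(w))<\delta r_t(w)/2\},\\
A_t(w)&=\{z:0<\dist(z,R_t(w))<\delta r_t(w)\}.
\end{align*}
The ring $A_t(w)$ does not meet $E_t$. The curve $\partial D_t(w)$ has length at most $8r_t(w)$, and each of its points is the centre of an open disc of radius $\delta r_t(w)/2$ in this ring. By Harnack's inequality, there is $H>1$, \emph{depending only on $\delta$}, such that
\begin{equation}\label{e-harnack}
\max_{\partial D_t(w)}u\le H\min_{\partial D_t(w)}u\qquad\text{for every harmonic $u\ge0$ on $A_t(w)$}.
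\end{equation}

If $x,y\in\Sigma$ first differ in place $n$, then $|\pi^\pm x-\pi^\pm y|\ge\delta\lambda^n$. Hence the uniform Bernoulli measure on $K^\pm$ has energy at most $C$, and $\capa K^\pm\ge c$. Since $E_t$ projects onto $K^+$ or $K^-$, we get $\capa E_t\ge c$. By \eqref{e-similar}, $\capa E_t(w)\ge cr_t(w)$. It follows that all these sets are regular.

Write $G_t$ and $G_{t,w}$ for the Green functions of $E_t$ and $E_t(w)$. Every point of $\overline{D_t(w)}$ is within $2r_t(w)$ of every point of $E_t(w)$, so
\begin{equation}\label{e-Gbound}
G_{t,w}\le\log\frac{2r_t(w)}{\capa E_t(w)}\le C\qquad\text{on }\overline{D_t(w)}.
\end{equation}
Let $\nu_t$ be the measure on $\Sigma$ whose image under $\pi_t$ is the harmonic measure of $E_t$. Thus $\nu_0$ corresponds to $\omega$, and $\nu_{\pm\infty}$ to $\omega^\pm$.

\subsection{Loss of memory}

\begin{pro}\label{pro-memory}
Every cylinder has positive $\nu_t$-measure. Put $p_t(i|w)=\nu_t[wi]/\nu_t[w]$. For all $t\in[-\infty,\infty]$, all words $u,v$ and all $i\in\Lambda$,
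\begin{gather}
H^{-2}\nu_{t+S_u}[i]\le p_t(i|u)\le H^2\nu_{t+S_u}[i],\label{e-quasi}\\
|p_t(i|uv)-p_{t+S_u}(i|v)|\le C\rho^{|v|},\label{e-memory}\\
G_t\le C\nu_t[u]\quad\text{on }D_t(u).\label{e-Gnu}
\end{gather}
\end{pro}

\begin{proof}
Fix $t$ and $u$. Let $\underline M(v)>0$ and $\overline M(v)$ be the minimum and maximum of $G_t/G_{t,u}$ on $\partial D_t(uv)$. Both Green functions vanish on $E_t(uv)$ and are harmonic in the rest of $D_t(uv)$. Lemma \ref{lem-compare} gives
\begin{equation}\label{e-sandwich}
\underline M(v)G_{t,u}\le G_t\le\overline M(v)G_{t,u}\qquad\text{on }D_t(uv),
\end{equation}
and the same inequalities for the Laplacians. By \eqref{e-similar}, the latter say that
\begin{equation}\label{e-sandwich2}
\underline M(v)\,\nu_{t+S_u}[vw]\le\nu_t[uvw]\le\overline M(v)\,\nu_{t+S_u}[vw]
\end{equation}
for every word $w$.

In particular, $0<\underline M(\emptyset)\le\nu_t[u]\le\overline M(\emptyset)$. By \eqref{e-harnack}, $\overline M(\emptyset)\le H^2\underline M(\emptyset)$. Now \eqref{e-quasi} follows from \eqref{e-sandwich2} with $v=\emptyset$ and $w=i$, and \eqref{e-Gnu} follows from \eqref{e-sandwich} and \eqref{e-Gbound}.

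The sets $D_t(uv)$ shrink as $v$ is extended. So, by \eqref{e-sandwich}, $\underline M(v)$ increases and $\overline M(v)$ decreases. Choose $k_0$ with $(1+2\delta)^{k_0}\ge2$, and let $v'$ extend $v$ by $k_0$ letters. Then $A_t(uv')\subset D_t(uv)$. We may thus apply \eqref{e-harnack} on $\partial D_t(uv')$ to $G_t-\underline M(v)G_{t,u}$ and to $G_{t,u}$. This yields
$$\overline M(v')-\underline M(v)\le H^2\big(\underline M(v')-\underline M(v)\big),$$
and therefore
$$
\overline M(v')-\underline M(v')\le(1-H^{-2})\big(\overline M(v)-\underline M(v)\big).
$$
By iteration, $\overline M(v)/\underline M(v)\le1+C\rho^{|v|}$. Dividing \eqref{e-sandwich2} for $w=i$ by \eqref{e-sandwich2} for $w=\emptyset$ proves \eqref{e-memory}.
\end{proof}

\begin{lem}\label{lem-elliptic}
We have $p_t(i|w)\ge c$ for all $t$, $w$ and $i$.
\end{lem}

\begin{proof}
By \eqref{e-quasi} it is enough to bound $\nu_t[i]$ from below, uniformly in $t$. By \eqref{e-Gnu} it is then enough to find a point of $D_t(i)$ at which $G_t\ge c$.

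By symmetry we may assume that $t\ge0$, so that $E_t$ projects horizontally onto $K^+$. The vertical line with abscissa $f_i^+(1+\delta/4)$ meets $D_t(i)$ at a point of $[0,1]^2$, and its distance from $E_t$ is at least $\delta\lambda/4$. At the point of this line with ordinate $2$ we have $G_t\ge G_{[0,1]^2}\ge c$. Harnack's inequality along the line finishes the proof.
\end{proof}

\subsection{Comparison with the projections}

\begin{lem}\label{lem-stable}
For every word $v$ and every $t\ge0$,
$$
|\nu_{\pm t}[v]-\nu_{\pm\infty}[v]|\le C\lambda^{-2|v|}e^{-\kappa t}.
$$
Moreover, $\nu_{\pm\infty}[v]$ is a continuous function of the IFS in $\mathcal U_\Lambda$.
\end{lem}

\begin{proof}
Since $\#\Lambda\ge2$, Lemma \ref{lem-elliptic} gives $\nu_t[u]\le(1-c)^{|u|}$ for all $t\in[-\infty,\infty]$. If $\dist(z,E_t)<\delta\lambda^n/2$, then $z\in D_t(u)$ for some $u$ of length $n$. Hence \eqref{e-Gnu} implies that
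$$
G_t(z)\le C\dist(z,E_t)^\kappa\qquad(z\in[0,1]^2).
$$
Let $E,E'$ be two sets of the form $E_t$, possibly for different IFSs with the same $\delta$ and $\lambda$. The function $G_E-G_{E'}$ is continuous, and is harmonic off $E\cup E'$, including at infinity. By the maximum principle,
\begin{equation}\label{e-hausdorff}
\sup_\C|G_E-G_{E'}|\le C\,d_{\rm H}(E,E')^\kappa,
\end{equation}
where $d_{\rm H}$ is the Hausdorff distance.

We treat the sign $+$. Choose a smooth function $\psi$ which equals $1$ on $f_v^+([-\delta/3,1+\delta/3])\times[0,1]$, vanishes outside $f_v^+([-2\delta/3,1+2\delta/3])\times[-1,2]$, and satisfies $\int|\Delta\psi|\le C\lambda^{-2|v|}$. For every $t\in[0,\infty]$, the restriction of $\psi$ to $E_t$ is the indicator of $E_t(v)$. Thus
$$
\nu_t[v]=\frac1{2\pi}\int G_t\,\Delta\psi .
$$
As $d_{\rm H}(E_t,E_\infty)\le e^{-t}$, the first assertion follows from \eqref{e-hausdorff}.

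The coding map $\pi^+$ depends continuously on the IFS in the uniform norm. So the same $\psi$, and suitable fixed $\delta$ and $\lambda$, serve for all nearby systems. The second assertion also follows from \eqref{e-hausdorff}.
\end{proof}

By \eqref{e-memory} with $t=\pm\infty$, the limits
$$
p^\pm(i|\xi)=\lim_{k\to\infty}p_{\pm\infty}(i|\xi_{-k}\cdots\xi_0),\qquad\xi\in\Xi,
$$
exist and satisfy
\begin{equation}\label{e-limit}
|p^\pm(i|\xi v)-p_{\pm\infty}(i|v)|\le C\rho^{|v|}.
\end{equation}
In particular they are H\"older. By Lemma \ref{lem-elliptic} and \eqref{e-quasi},
\begin{equation}\label{e-pbound}
c\le p^\pm(i|\xi)\le H^2\nu_{\pm\infty}[i].
\end{equation}
The next estimate is the main result of this section.

\begin{pro}\label{pro-approx}
Let $\xi\in\Xi$ and let $w$ be a word with $\pm S_w\ge0$. Then
$$
|p_0(i|w)-p^\pm(i|\xi w)|\le Ce^{-\kappa|S_w|}\qquad(i\in\Lambda).
$$
\end{pro}

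\begin{proof}
We treat the sign $+$. Let $0<\varepsilon\le1/(2L)$ and $k=\lfloor\varepsilon S_w\rfloor$. Since $S_w\le L|w|$, we can write $w=uv$ with $|v|=k$, and then $S_u\ge S_w/2$. By \eqref{e-memory} and \eqref{e-limit},
$$
|p_0(i|w)-p^+(i|\xi w)|\le C\rho^k+|p_{S_u}(i|v)-p_\infty(i|v)|.
$$
Lemma \ref{lem-stable} and the bound $\nu_\infty[v]\ge c^k$ show that the last term is at most $C(c\lambda^2)^{-k}e^{-\kappa S_w/2}$. Choose $\varepsilon$ so small that $(c\lambda^2)^{-\varepsilon}\le e^{\kappa/4}$. The claim follows after decreasing $\kappa$.
\end{proof}

Let $\mu^\pm$ be the measures that Theorem \ref{thm-rpf} associates with $p^\pm$. Define
\begin{equation}\label{e-qhchi}
\begin{gathered}
q_i^\pm=\int p^\pm(i|\xi)\,d\mu^\pm(\xi),\qquad \chi^\pm=-\sum_iq_i^\pm\log a_i^\pm,\\
h^\pm=-\int\sum_ip^\pm(i|\xi)\log p^\pm(i|\xi)\,d\mu^\pm(\xi),\qquad d^\pm=\frac{h^\pm}{\chi^\pm},
\end{gathered}
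\end{equation}
and define $m^\pm$ by \eqref{e-drift}. We check in the next section that this agrees with the notation of the introduction.

\begin{pro}\label{pro-cont}
The quantities $d^\pm$ and $m^\pm$ are continuous on $\mathcal U_\Lambda$.
\end{pro}

\begin{proof}
The constants in \eqref{e-limit} are locally uniform on $\mathcal U_\Lambda$. By Lemma \ref{lem-stable}, the function $p^\pm(i|\cdot)$ therefore depends continuously on the IFS in the uniform norm. Along a convergent sequence of IFSs, any weak limit of the measures $\mu^\pm$ is invariant for the limiting operator. By uniqueness, $\mu^\pm$ depends continuously on the IFS. The claim follows from \eqref{e-qhchi} and \eqref{e-drift}.
\end{proof}

\section{Local dimensions and occupation times}\label{S-4}

From now on constants may depend on the IFS. Write $x|n=x_1\cdots x_n$ for $x\in\Sigma$. By \eqref{e-sep}, with $r=r_t(x|n)$,
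$$
E_t\cap B(\pi_tx,\delta r/2)\subset E_t(x|n)\subset B(\pi_tx,2r).
$$
Consecutive values of $r$ are comparable. Hence the lower and upper local dimensions of the harmonic measure of $E_t$ at $\pi_tx$ are the lower and upper limits of
\begin{equation}\label{e-ratio}
\frac{\log\nu_t[x|n]}{\log r_t(x|n)}\qquad(n\to\infty).
\end{equation}

We work on $\Sigma$ with the probability $\Prob=\nu_0$ and the filtration $\F_n$ generated by $x|n$. Fix $\xi^*\in\Xi$, and put
$$
S_n=S_{x|n},\qquad r_n=r_0(x|n),\qquad X_n=\xi^*x_1\cdots x_n\in\Xi.
$$
Let $\epsilon_n=+$ if $S_n\ge0$, and $\epsilon_n=-$ otherwise. With $\kappa$ as in Proposition \ref{pro-approx}, define
$$
T_n^\pm=\#\{0\le k<n:\epsilon_k=\pm\},\qquad V_n=\sum_{k<n}e^{-\kappa|S_k|}.
$$
The number of $k<n$ with $|S_k|\le L$ is $O(V_n)$. For all other $k$ we have $\epsilon_{k+1}=\epsilon_k$.

\begin{lem}\label{lem-ergodic}
Let $\psi^+,\psi^-$ be H\"older functions on $\Xi$. Almost surely,
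$$
\sum_{k<n}\psi^{\epsilon_k}(X_{k+1})=T_n^+\int\psi^+d\mu^++T_n^-\int\psi^-d\mu^-+O(V_n)+o(n).
$$
\end{lem}

\begin{proof}
Let $g^\pm$ be the corrector of $\psi^\pm$ with respect to $p^\pm$, and set
$$
Z_k=\psi^{\epsilon_k}(X_{k+1})+g^{\epsilon_k}(X_{k+1})-g^{\epsilon_k}(X_k)-\int\psi^{\epsilon_k}d\mu^{\epsilon_k}.
$$
These variables are uniformly bounded. By \eqref{e-corrector} and Proposition \ref{pro-approx}, $\E(Z_k|\F_k)=O(e^{-\kappa|S_k|})$. So (M1) gives $\sum_{k<n}Z_k=O(V_n)+o(n)$. The terms involving $g^\pm$ telescope except where the sign changes, and their sum is $O(1+V_n)$.
\end{proof}

\begin{pro}\label{pro-occupation}
Almost surely on the event $\{V_n=o(n)\}$,
\begin{align}
-\log\nu_0[x|n]&=h^+T_n^++h^-T_n^-+o(n),\label{e-mass}\\
-\log r_n&=\chi^+T_n^++\chi^-T_n^-+o(n),\label{e-size}\\
\max\{\pm S_n,0\}&=m^\pm T_n^\pm+o(n).\label{e-shape}
\end{align}
\end{pro}

\begin{proof}
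For \eqref{e-mass}, apply Lemma \ref{lem-ergodic} to $\psi^\pm(\xi i)=-\log p^\pm(i|\xi)$. By the invariance of $\mu^\pm$, the integral of this function is $h^\pm$. Proposition \ref{pro-approx}, Lemma \ref{lem-elliptic} and \eqref{e-pbound} give
$$-\log p_0(x_{k+1}\,|\,x_1\cdots x_k)=\psi^{\epsilon_k}(X_{k+1})+O(e^{-\kappa|S_k|}),$$
and we sum over $k<n$.

For \eqref{e-size}, take $\psi^\pm(\xi i)=-\log a_i^\pm$. The increments $\log(r_k/r_{k+1})$ are bounded, and equal $\psi^{\epsilon_k}(X_{k+1})$ when $|S_k|>L$.

The same reasoning with $\psi^+(\xi i)=\varphi(i)$ and $\psi^-=0$ proves \eqref{e-shape} for the sign $+$. For the sign $-$, take $\psi^+=0$ and $\psi^-(\xi i)=-\varphi(i)$.
\end{proof}

The proof of Lemma \ref{lem-ergodic} also applies to $\nu_{\pm\infty}$ in place of $\nu_0$, with the sign held constant. The errors are then summable by \eqref{e-limit}. It shows that for $\nu_{\pm\infty}$-a.e.~$x$ the letter $i$ has frequency $q_i^\pm$ and $-\frac1n\log\nu_{\pm\infty}[x|n]\to h^\pm$. By \eqref{e-ratio}, $\omega^\pm$ is exact dimensional with dimension $h^\pm/\chi^\pm$. This identifies $q_i^\pm$ and $d^\pm$ with the quantities in the introduction.

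\section{Excursions and the proof of Theorem \ref{thm-formula}}\label{S-5}

Throughout this section we assume that $\varphi\not\equiv0$.

\begin{lem}\label{lem-excursion}
For every sufficiently large $B$ there are $k_1\in\N$ and $c_1,C_1>0$ with the following property. For $j\ge0$ and $n\in\N\cup\{\infty\}$, let
$$
\Omega^\pm(j,n)=\{\pm S_k>B\text{ for all integers }k\in[j+k_1,j+n]\}.
$$
Then for each sign, on the event $\{|S_j|\le B\}$:
\begin{itemize}
\item[(i)] if $m^\pm>0$, then $\Prob(\Omega^\pm(j,\infty)|\F_j)\ge c_1$;
\item[(ii)] if $m^\pm=0$, then $c_1n^{-1/2}\le\Prob(\Omega^\pm(j,n)|\F_j)\le C_1n^{-1/2}$ for all $n\in\N$.
\end{itemize}
The same bounds hold when $j$ is a stopping time, on the event that $j<\infty$ and $|S_j|\le B$.
\end{lem}

\begin{proof}
Let $g^\pm$ be the corrector of $\xi i\mapsto\pm\varphi(i)$ with respect to $p^\pm$, and let $A_0$ bound both $|g^+|$ and $|g^-|$. Choose $\ell\in\N$ with $\ell\max|\varphi|\ge2A_0+1$, and choose $k_1$ with
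$$
k_1\min\{|\varphi(i)|:\varphi(i)\ne0\}\ge2B+2A_0+\ell L+2.
$$
We treat the sign $+$, assuming that $m^+\ge0$. Condition on $\F_{j+k_1}$ and consider
$$
Y_n=S_{j+k_1+\ell n}+g^+(X_{j+k_1+\ell n}),\qquad\G_n=\F_{j+k_1+\ell n}.
$$

This process has bounded increments. If $Y_n>A_0+\ell L$, then $S$ stays positive, and within $A_0+\ell L$ of $Y_n$, during the next $\ell$ steps. By \eqref{e-corrector} and Proposition \ref{pro-approx},
$$\E(Y_{n+1}-Y_n|\G_n)=\ell m^++O(e^{-\kappa Y_n}).$$
With conditional probability at least $c^\ell$, the next $\ell$ letters all equal a given letter at which $|\varphi|$ is maximal. In that case $|Y_{n+1}-Y_n|\ge1$. Thus Lemma \ref{lem-passage} applies with $m=\ell m^+$, and with data independent of $j$, $B$ and the conditioning.

Since $m^+\ge0$, $\varphi\not\equiv0$ and all $q_i^+$ are positive, some letter $i$ has $\varphi(i)>0$. Given $\F_j$, the letters $x_{j+1},\dots,x_{j+k_1}$ all equal $i$ with probability at least $c^{k_1}$. On $\{|S_j|\le B\}$ this forces $Y_0\ge B'+2$, where $B'=B+A_0+\ell L$. If $Y_0,\dots,Y_n$ all exceed $B'$, then $\Omega^+(j,n)$ occurs. So the two lower bounds follow from Lemma \ref{lem-passage}(i) and (ii) at the level $B'$.

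For the upper bound we may assume that $n\ge k_1+\ell$. We have $Y_0\le B+k_1L+A_0$. On $\Omega^+(j,n)$, the process $Y$ stays above $B-A_0$ up to the index $\lfloor(n-k_1)/\ell\rfloor$. Apply Lemma \ref{lem-passage}(iii) at the level $B-A_0$.

The statement for stopping times follows by decomposing according to their values.
\end{proof}

\begin{pro}\label{pro-times}
Suppose that $\max\{m^+,m^-\}\ge0$. Then $V_n=o(n)$ almost surely. Moreover:
\begin{itemize}
\item[(i)] if $m^+,m^->0$, then $\epsilon_n$ is almost surely eventually constant, and each final sign has positive probability;
\item[(ii)] if $m^+=m^-=0$, then almost surely $\limsup_nT_n^+/n=\limsup_nT_n^-/n=1$;
\item[(iii)] if $m^+\ge0\ge m^-$ and the drifts are not both zero, then $T_n^+/n\to1$ almost surely.
\end{itemize}
\end{pro}

\begin{proof}
Take a large $B\ge L$ and the constants of Lemma \ref{lem-excursion}. The sequence $S_n$ cannot pass from one side of $[-B,B]$ to the other without visiting this interval. Define stopping times
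$$
\sigma_1=0,\qquad\sigma_{j+1}=\inf\{n\ge\sigma_j+k_1:|S_n|\le B\},
$$
and let $\G_j=\F_{\sigma_j}$. We set $\sigma_{j+1}-\sigma_j=\infty$ if $\sigma_j=\infty$.

One of the drifts is non-negative, so Lemma \ref{lem-excursion} gives $\Prob(\sigma_{j+1}-\sigma_j>M|\G_j)\ge c_1M^{-1/2}$ for all $M\in\N$. Hence
$$\E(\min\{\sigma_{j+1}-\sigma_j,M\}|\G_j)\ge c_1M^{1/2}.$$
Applying (M1) and letting $M\to\infty$, we find that $\sigma_j/j\to\infty$ almost surely. Every $n$ with $|S_n|\le B$ lies in some interval $[\sigma_j,\sigma_j+k_1)$. These $n$ therefore have density zero, and $\limsup_nV_n/n\le e^{-\kappa B}$. Since $B$ can be arbitrarily large, $V_n=o(n)$ almost surely.

Suppose that $m^+>0$. Then $\Prob(\sigma_{j+1}=\infty|\G_j)\ge c_1$. So almost surely $[-B,B]$ is visited only finitely often, and $\epsilon_n$ is eventually constant. Lemma \ref{lem-excursion}(i) with $j=0$ shows that the final sign is $+$ with positive probability. By symmetry this proves (i).

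Next we prove (iii). If $m^-<0$, then \eqref{e-shape} forces $T_n^-=o(n)$. If $m^-=0<m^+$, then each event $\Omega^-(j,\infty)\cap\{|S_j|\le B\}$ is null by Lemma \ref{lem-excursion}(ii). So the final sign is almost surely $+$.

It remains to prove (ii). If $\sigma_j<\infty$ and $\sigma_{j+1}-\sigma_j>n$, then one of the events $\Omega^\pm(\sigma_j,n)$ occurs. Thus, on $\{\sigma_j<\infty\}$,
$$
\Prob(\sigma_{j+1}-\sigma_j>n|\G_j)\le2C_1n^{-1/2}\qquad(n\ge1).
$$
In particular, all $\sigma_j$ are almost surely finite. For $j\ge2$,
$$
\E\Big(\log\frac{\sigma_{j+1}}{\sigma_j}\Big|\G_j\Big)
\le\sum_{n\ge0}\frac{\Prob(\sigma_{j+1}-\sigma_j>n|\G_j)}{\sigma_j+n}\le C\sigma_j^{-1/2}.
$$
Since $\sum_{j\ge2}\log(\sigma_{j+1}/\sigma_j)=\infty$, it follows from (M3) that
\begin{equation}\label{e-diverge}
\sum_{j\ge2}\sigma_j^{-1/2}=\infty\qquad\text{almost surely}.
\end{equation}

Fix a sign and $M\in\N$. For $j\ge2$ we have $M\sigma_j\ge k_1$, and the event
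$$
\Omega^\pm(\sigma_j,M\sigma_j)=\{\sigma_{j+1}>(M+1)\sigma_j\}\cap\{\pm S_{\sigma_j+k_1}>B\}
$$
belongs to $\G_{j+1}$. Its conditional probability given $\G_j$ is at least $c_1(M\sigma_j)^{-1/2}$. By \eqref{e-diverge} and (M2), it almost surely occurs for infinitely many $j$. When it occurs, $T_n^\pm\ge M\sigma_j-k_1$ at $n=(M+1)\sigma_j$. Hence $\limsup_nT_n^\pm/n\ge M/(M+1)$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
In each case, $V_n=o(n)$ almost surely by Proposition \ref{pro-times}. So \eqref{e-mass} and \eqref{e-size} give
$$
\frac{\log\nu_0[x|n]}{\log r_n}=F\Big(\frac{T_n^+}n\Big)+o(1),\qquad
F(u)=\frac{h^+u+h^-(1-u)}{\chi^+u+\chi^-(1-u)}.
$$
The function $F$ is continuous and monotone on $[0,1]$, with $F(1)=d^+$ and $F(0)=d^-$. In view of \eqref{e-ratio}, the three assertions follow from the corresponding parts of Proposition \ref{pro-times}.
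\end{proof}

\section{Systems with prescribed dimensions and drifts}\label{S-6}

We use two families of letters. One is spread out horizontally and clustered vertically, and the other is arranged in the opposite way. Each of $\omega^+$ and $\omega^-$ then sees essentially one family.

\subsection{A family of Cantor sets on the line}

Fix a compact interval $Q\subset(1,\infty)$ and $\gamma>0$ with $1+\gamma<\min Q$. In this section, constants depend only on $Q$ and $\gamma$. For a large integer $N$ and $1\le k\le N$, put
$$
\theta_k=\frac{(2k-1)\pi}{2N},\qquad z_k=\frac{3+\cos\theta_k}8,\qquad z_k'=\frac34+kN^{-1-\gamma}.
$$
For $s,s'\in Q$, let $I_k$ be the closed interval with centre $z_k$ and length $N^{-s}\sin\theta_k$. Let $I_k'$ be the closed interval with centre $z_k'$ and length $N^{-s'}$. Let $\Psi_N(s,s')$ consist of the $2N$ increasing affine maps taking $[0,1]$ onto these intervals.

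Note that $\sin\theta_k\ge1/N$. For $j\ne k$,
\begin{equation}\label{e-cot}
\frac{|I_j|+|I_k|}{|z_j-z_k|}=8N^{-s}\cot\frac{|\theta_j-\theta_k|}2\le\frac{6N^{-\gamma}}{|j-k|}.
\end{equation}
Hence, for large $N$, the concentric triples of all $2N$ intervals are pairwise disjoint subsets of $(0,1)$.

\begin{lem}\label{lem-chebyshev}
Let $E$ be the attractor of $\Psi_N(s,s')$. For all large $N$ and all $s,s'\in Q$,
$$
\max_k\omega_E(I_k)\le\frac{C\log N}N,\qquad\sum_k\omega_E(I_k')\le\frac C{\log N}.
$$
\end{lem}

\begin{proof}
As in Section \ref{S-3}, the set $E$ is regular and $W:=W(E)\in[0,\infty)$. The set $E_k=E\cap I_k$ is similar to $E$ with ratio $|I_k|$. Put
$$
\eta_k=\omega_{E_k},\qquad\eta=\frac1N\sum_k\eta_k,\qquad D_k=\{z:\dist(z,I_k)<|I_k|/2\}.
$$
The potential $U^\eta$ is continuous, because each $E_k$ is regular.

The numbers $\cos\theta_k$ are the zeros of the Chebyshev polynomial of degree $N$. This polynomial has leading coefficient $2^{N-1}$, and its derivative at $\cos\theta_k$ has modulus $N/\sin\theta_k$. Therefore
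$$
\prod_{j\ne k}|z_k-z_j|=16^{1-N}\frac N{\sin\theta_k}.
$$
Let $z\in\overline{D_k}$ and $\zeta\in I_j$, where $j\ne k$. By \eqref{e-cot},
$$\log|z-\zeta|=\log|z_k-z_j|+O(N^{-\gamma}/|j-k|).$$
It follows that $\sum_{j\ne k}U^{\eta_j}(z)=N\log16+O(\log N)$. Also $0\le U^{\eta_k}(z)\le W+\log(1/|I_k|)$. Thus
$$
U^\eta=\log16+O\Big(\frac{W+\log N}N\Big)\qquad\text{on }\bigcup_k\overline{D_k}.
$$
Since $W\le\int U^\eta d\eta$, we conclude that $W\le C$ for large $N$. Hence $|U^\eta-\log16|\le\varepsilon_N$ on $\bigcup_k\overline{D_k}$, where $\varepsilon_N=C(\log N)/N$.

By the maximum principle for potentials, $U^\eta\le\log16+\varepsilon_N$ everywhere. So the continuous function $\log16+\varepsilon_N-U^\eta-G_E$ is non-negative on $E$. It is harmonic off $E$, including at infinity, and hence is non-negative everywhere. In particular, $G_E\le2\varepsilon_N$ on $\partial D_k$. On the same curve, $G_{E_k}\ge G_{I_k}\ge c$ for an absolute constant $c>0$. Lemma \ref{lem-compare}, applied in $D_k$ to $G_E$ and $(2\varepsilon_N/c)G_{E_k}$, gives $\omega_E(I_k)\le2\varepsilon_N/c$.

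Finally, $\bigcup_kI_k'$ has diameter at most $2N^{-\gamma}$, and the logarithmic kernel is non-negative on $[0,1]^2$. For $z\in I_1'$ we obtain
$$
C\ge W\ge U^{\omega_E}(z)\ge\log(N^\gamma/2)\sum_k\omega_E(I_k').
$$
This proves the second estimate.
\end{proof}

\subsection{The planar systems}

Let $\Lambda=\{1,\dots,N\}\times\{+,-\}$ and ${\bf s}=(s^+,s^-,\tilde s^+,\tilde s^-)\in Q^4$. We define a diagonal IFS $\Phi_N({\bf s})$ by specifying the images of the unit square:
\begin{itemize}
\item $f_{(k,+)}([0,1]^2)$ has centre $(z_k,z_k')$, width $N^{-s^+}\sin\theta_k$ and height $N^{-\tilde s^+}$;
\item $f_{(k,-)}([0,1]^2)$ has centre $(z_k',z_k)$, width $N^{-\tilde s^-}$ and height $N^{-s^-}\sin\theta_k$.
\end{itemize}
Its horizontal and vertical systems are $\Psi_N(s^+,\tilde s^-)$ and $\Psi_N(s^-,\tilde s^+)$. For large $N$ it is $1$-separated. The widths in the first family vary with $k$ and the heights do not, so $a_i^+\ne a_i^-$ for some $i$.

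Using the dimensions and drifts of $\Phi_N({\bf s})$, set
$$
\Theta_N({\bf s})=\Big(\frac1{d^+},\;\frac1{d^-},\;\frac1{d^+}+\frac{m^+}{\log N},\;\frac1{d^-}+\frac{m^-}{\log N}\Big).
$$
By Proposition \ref{pro-cont}, $\Theta_N$ is continuous on $Q^4$.

\begin{pro}\label{pro-theta}
As $N\to\infty$, $\Theta_N({\bf s})\to{\bf s}$ uniformly on $Q^4$.
\end{pro}

\begin{proof}
Since $\delta=1$, the constant $H$ in \eqref{e-pbound} is absolute. Lemma \ref{lem-chebyshev} therefore gives, for every $\xi\in\Xi$,
$$
\max_kp^+((k,+)|\xi)\le\frac{C\log N}N,\qquad\sum_kp^+((k,-)|\xi)\le\frac C{\log N}.
$$
The same bounds hold for the numbers $q_i^+$. By \eqref{e-qhchi},
$$
\Big(1-\frac C{\log N}\Big)\log\frac N{C\log N}\le h^+\le\log(2N),
$$
so $h^+=(1+o(1))\log N$.

There are $O(N/(\log N)^2)$ indices $k$ with $\sin\theta_k<(\log N)^{-2}$. The corresponding letters $(k,+)$ have total weight $O(1/\log N)$. Consequently,
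$$
\sum_kq^+_{(k,+)}\log\frac1{\sin\theta_k}\le2\log\log N+O(1).
$$
All the logarithms $\log a_i^\pm$ are $O(\log N)$, so the letters $(k,-)$ contribute $O(1)$ to $\chi^+$ and to $m^+$. We conclude that
$$
\chi^+=(s^++o(1))\log N,\qquad m^+=(\tilde s^+-s^++o(1))\log N,
$$
uniformly in ${\bf s}$. The estimates for the sign $-$ are symmetric.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let ${\bf s}_0=(1/\alpha,1/\beta,1/\alpha,1/\beta)$. Choose $Q$ and $\varepsilon>0$ so that the cube $\mathcal B={\bf s}_0+[-2\varepsilon,2\varepsilon]^4$ lies in $Q^4$. By Proposition \ref{pro-theta}, we may fix $N$ with $\|\Theta_N({\bf s})-{\bf s}\|_\infty\le\varepsilon$ on $\mathcal B$.

If $\|{\bf y}-{\bf s}_0\|_\infty\le\varepsilon$, the continuous map ${\bf s}\mapsto{\bf y}+{\bf s}-\Theta_N({\bf s})$ sends $\mathcal B$ into itself. By Brouwer's fixed point theorem, $\Theta_N({\bf s})={\bf y}$ for some ${\bf s}\in\mathcal B$.

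The choice ${\bf y}={\bf s}_0$ gives an IFS with $d^+=\alpha$, $d^-=\beta$ and $m^+=m^-=0$. Part (i) now follows from Theorem \ref{thm-formula}(ii). The choice ${\bf y}={\bf s}_0+(0,0,\varepsilon,\varepsilon)$ gives $d^+=\alpha$, $d^-=\beta$ and $m^+,m^->0$. Part (ii) follows from Theorem \ref{thm-formula}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-open}]
We keep the notation of the preceding proof and take $N$ large. The conditions $m^+>0$, $m^->0$ and $d^+\ne d^-$ define an open subset of $\mathcal U_\Lambda$, by Proposition \ref{pro-cont}. We have just seen that it is non-empty. So (i) follows from Theorem \ref{thm-formula}(i).

For (ii), consider the path of systems $\Phi_N({\bf s}_0+(0,0,u,v))$, where $(u,v)$ moves along the broken line from $(\varepsilon,-\varepsilon)$ through $(\varepsilon,\varepsilon)$ to $(-\varepsilon,\varepsilon)$. By Proposition \ref{pro-theta}, for large $N$ we have
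$$
\max\{m^+,m^-\}>0,\qquad d^+<\frac{\alpha+\beta}2<d^-
$$
along the whole path. Moreover, $m^+>0>m^-$ at its beginning and $m^->0>m^+$ at its end. By Theorem \ref{thm-formula}, each of $\dim_{\rm H}\omega$ and $\dim_{\rm P}\omega$ belongs to $\{d^+,d^-\}$ at every point of the path, equals $d^+$ at the beginning, and equals $d^-$ at the end. Neither takes the intermediate value $(\alpha+\beta)/2$, so neither is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-singular}]
Let $\eta$ be the image of a shift-invariant probability measure. Feng \cite[Theorem 1.2]{Feng} proved that, for any contracting affine IFS, such an image has a local dimension at $\eta$-almost every point. Suppose that $\omega$ and $\eta$ are not mutually singular. By the differentiation theorem for Radon measures \cite[Chapter 2]{Mattila}, there is a set of positive measure on which they are equivalent and on which $\omega(B(z,r))/\eta(B(z,r))$ has a positive finite limit. At $\omega$-almost every point of this set, $\dim_{\rm loc}(\omega,z)$ exists. This contradicts Theorem \ref{thm-main}(i).
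\end{proof}

\end{document}
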